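\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\beginproof}{\bigskip\noindent{\bf Proof:}\ }
\newcommand{\done}{\ $\blacksquare$\bigskip}
\newcommand{\psolb}{\texttt{psolB}\xspace}
\newcommand{\cpre}{\mathsf{cpre}}
\newcommand{\Attr}{\mathsf{Attr}}
\newcommand{\MA}{\mathsf{MA}}

\begin{document}

\begin{center}
{\large\bf Fatal Attractors in Parity Games:\\ A Short Proof of Robustness}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
{\bf Abstract:}\ The partial solver \psolb of Huth, Kuo, and Piterman
simplifies a parity game by removing fatal attractors until none is left.
Their robustness theorem says that its output does not depend on the order
of these removals. We show that this theorem follows in a few lines from
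the argument that makes the solver sound. A player who leaves a residual
game loses, so the winning strategy on a fatal attractor never makes such a
move. The proof is self-contained and does not reorder any removals. We also
give short proofs of the other main properties of \psolb: it solves all
B\"uchi games and weak games, and its output can be computed in cubic time,
indeed in time $O(|V|\cdot|E|)$.

\section{Introduction}\label{sec:introduction}

Many problems in verification and synthesis reduce to finding the winners
of nodes in a parity game. A \emph{partial} solver finds some of these
winners in polynomial time and hands back the rest of the game. Huth, Kuo,
and Piterman \cite{HKP13,HKP14} built such solvers from \emph{fatal
attractors}: regions in which a player can keep returning to a color of her
parity without meeting a smaller color. Their solver \psolb looks for such a
region, one color at a time, removes its attractor, and starts again.

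Each removal may create new fatal attractors and cut into existing ones. It
is therefore not evident that all orders of colors lead to the same residual
game. That they do is the robustness theorem \cite[Theorem~6]{HKP14}. We
regard it as the main theorem of that paper, and it is the subject of this one.

The earlier work closest to ours falls into three groups:
\begin{itemize}
\item The original proof, which is the only one we know of. It starts from
the soundness of \psolb. Two inductions on attractor distances then show how
attractors and monotone attractors restrict to traps
\cite[Lemmas~2 and~3]{HKP14}. Since a residual game need not be a trap for
either player, a further lemma commutes removals for even and odd colors
\cite[Lemma~4]{HKP14}. Finally, both color sequences are sorted by parity,
and another induction compares their concatenation with one of them.

\item Later work on fatal attractors, which composes them with other
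analyses \cite{AH16} or adapts them to other kinds of games
\cite{BPRT19,LWW22}. Bruy\`ere et al.\ \cite{BPRT19} read \psolb in terms of
B\"uchi and safety objectives, as we do. They also use the property in our
Lemma~\ref{lemma:run}(1), in order to combine partial solvers with
Zielonka's algorithm.

\item General arguments that something persists under removal. It is
standard that a winning strategy still works on what is left of its region
once a suitable attractor is removed (see e.g.\ \cite{BDMSW25}). For
elimination in strategic games, Apt \cite{Apt10} derives order independence
from such a hereditary property and Newman's Lemma.
\end{itemize}

Our contribution is to bypass traps and reordering altogether. We take the
\emph{final} game $K$ of one execution and the \emph{first} removal in another
execution that touches $K$. The strategy behind that removal is winning, and
so it never moves out of $K$. It therefore exhibits a fatal attractor in $K$,
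which has none. Our two lemmas are just the soundness proof, which the
original argument needs as well. One paragraph then replaces its three
further lemmas, the sorting, and the final induction.

\emph{Outline of paper.} Sections~\ref{sec:preliminaries}
to~\ref{sec:solver} recall parity games, fatal attractors, and \psolb.
Robustness is proved in Section~\ref{sec:robustness}. The rest of
Section~\ref{sec:properties}, on which that proof does not depend, treats
completely solved classes and running time. Section~\ref{sec:conclusions}
concludes.

\section{Preliminaries}\label{sec:preliminaries}

We fix a parity game $G=(V,V_0,V_1,E,c)$. Here $(V,E)$ is a finite directed
graph in which each node $v$ has a non-empty set $v.E$ of successors, $V$ is
the disjoint union of $V_0$ and $V_1$, and $c\colon V\to\mathbb N$ assigns
colors. Player $p$ in $\{0,1\}$ moves at the nodes of $V_p$. A play is an
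infinite path. It is won by player $d\%2$, where $d$ is the least color that
it sees infinitely often and $d\%2$ is the parity of $d$.

A strategy for $p$ picks a successor at nodes of $V_p$. We write $W_p$ for
the set of nodes from which $p$ has a strategy that wins all plays consistent
with it. Playing two such strategies against each other shows that
$W_0\cap W_1=\emptyset$. We will not need determinacy.

A set $H\subseteq V$ is a \emph{sub-game} if each of its nodes has a
successor in $H$. In the game $H$, only moves within $H$ are allowed. A
sub-game is a \emph{$p$-trap} if player $p$ has no move out of it.

\section{Fatal attractors}\label{sec:fatal}

The following notions are those of \cite{HKP14}, with the sub-game made
explicit. We write $V^{\geq d}$ for the set of nodes of color at least $d$.

\begin{definition}
For a sub-game $H$, a player $p$, and a node set $Y$, let
\[
\cpre^H_p(Y)=\{v\in H\cap V_p\mid v.E\cap H\cap Y\neq\emptyset\}\cup
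\{v\in H\cap V_{1-p}\mid v.E\cap H\subseteq Y\}.
\]
The \emph{attractor} of $Y\subseteq H$ is the least fixed point
\[
\Attr_p[H,Y]=\mu Z.\,(Y\cup\cpre^H_p(Z)).
\]
For a set $X\subseteq H$ of nodes of color $d$, and $p=d\%2$, the
\emph{monotone attractor} of $X$ is
\[
\MA_H(X)=\mu Z.\,(V^{\geq d}\cap\cpre^H_p(X\cup Z)).
\]
\end{definition}

By definition, $H\setminus\Attr_p[H,Y]$ is a $p$-trap in $H$, and in
particular a sub-game. The set $\MA_H(X)$ consists of the nodes from which
$p$ can force, in $H$, a visit to $X$ after at least one move and before any
color below $d$. Indeed, inside this set she can force each move to reach $X$
or an earlier stage of the fixed point. From outside it, her opponent can
keep each next node out of $X\cup\MA_H(X)$ until a color below $d$ occurs.

\begin{definition}
A non-empty set $X\subseteq H$ of nodes of color $d$ is \emph{fatal in $H$}
if $X\subseteq\MA_H(X)$. Then $\MA_H(X)$ is a \emph{fatal attractor}, and we
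call
\[
B=\Attr_p[H,\MA_H(X)],\qquad p=d\%2,
\]
a \emph{block} of player $p$ in $H$.
\end{definition}

The first lemma records the strategy used in \cite[Theorem~2]{HKP14}.

\begin{lemma}\label{lemma:block}
On such a block $B$, player $p$ has a strategy $\sigma$ such that:
\begin{enumerate}
\item The moves of $\sigma$, and all moves of player $1-p$ in $H$, lead from
$B$ to $B$.
\item Every play in $B$ consistent with $\sigma$ visits $X$ infinitely often,
and sees no color below $d$ after its first visit to $X$. In particular, $p$
wins it.
\end{enumerate}
\end{lemma}

\beginproof
Let $M=\MA_H(X)$. From $B\setminus M$, let $\sigma$ move to an earlier stage
of the fixed point $B$. From $M$, let it move to $X$ or to an earlier stage
of the fixed point $M$. By definition of $\cpre$, such moves exist and all
moves of player $1-p$ in $H$ do the same. Since
$X\subseteq M\subseteq V^{\geq d}$, both claims follow.
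\done

\section{Partial solver \psolb}\label{sec:solver}

To \emph{test} color $d$ in its current sub-game $H$, solver \psolb computes
the limit of the decreasing sequence
\begin{equation}\label{equ:test}
X_0=\{v\in H\mid c(v)=d\},\qquad X_{k+1}=X_k\cap\MA_H(X_k).
\end{equation}
This limit is empty or fatal. As $\MA_H$ is monotone, the limit contains every
fatal set of color $d$. So it is non-empty exactly when $H$ has such a set,
and in that case its block is removed from $H$. The solver starts with $H=V$,
tests colors in descending order, restarts after each removal, and returns
$H$ once no test removes anything. We allow any order and any choice of
fatal sets:

\begin{definition}
A \emph{run} on $G$ is a sequence of sub-games $V=H_0,H_1,\dots,H_n$ with
$H_i=H_{i-1}\setminus B_i$, where $B_i$ is a block in $H_{i-1}$. Its
\emph{output} is $H_n$, and it \emph{decides for $p$} the nodes in the blocks
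of player $p$. The run is \emph{complete} if no set is fatal in $H_n$.
\end{definition}

\section{Properties of the partial solver}\label{sec:properties}

\subsection{Robustness of \psolb}\label{sec:robustness}

Let $\pi$ be a sequence of colors, with omissions and repetitions allowed. As
in \cite{HKP14}, the solver $\psolb(\pi)$ tests colors in the order given by
$\pi$, and it is \emph{stable} if appending a color to $\pi$ never changes its
output. The removals of $\psolb(\pi)$ form a run. If $\psolb(\pi)$ is stable,
this run is complete: were a set of color $d$ fatal in the output, appending
$d$ would remove a further block.

\begin{theorem}\label{theorem:robustness}
All complete runs on $G$ have the same output and decide the same nodes for
each player. In particular, if $\psolb(\pi_1)$ and $\psolb(\pi_2)$ are stable,
then their output games on $G$ are equal.
\end{theorem}

We first prove that runs are sound.

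\begin{lemma}\label{lemma:run}
The following hold in every run.
\begin{enumerate}
\item A player who moves out of $H_i$ enters a block $B_j$ of the other
player, with $j\leq i$.
\item Every block of player $p$ is contained in $W_p$.
\end{enumerate}
\end{lemma}

\beginproof
\begin{enumerate}
\item A move from $v$ in $H_i$ to a node outside $H_i$ enters some $B_j$ with
$j\leq i$. If $B_j$ were an attractor for the owner of $v$, it would contain
$v$.

\item Let $p$ use the strategy of Lemma~\ref{lemma:block} on each of her
blocks. From such a block $B_j$, a move within $H_{j-1}$ stays in $B_j$. A
move out of $H_{j-1}$ is made by her opponent, and by item~1 it enters an
earlier block of hers. So a play that starts in one of her blocks eventually
stays in one of them, and she wins it by Lemma~\ref{lemma:block}.\done
\end{enumerate}

\noindent{\bf Proof of Theorem~\ref{theorem:robustness}:}\
Let $K$ be the output of a complete run, and suppose that a second run removes
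a node of $K$. Let $B$ be its first block that meets $K$, with $H$, $X$, $d$,
$p$, and $\sigma$ as in Lemma~\ref{lemma:block}. Then $K\subseteq H$. By
Lemma~\ref{lemma:run} for the first run, every move of $p$ out of $K$ ends in
$W_{1-p}$. By Lemma~\ref{lemma:run} for the second run, every move of $\sigma$
ends in $B\subseteq W_p$. Hence $\sigma$ never moves out of $K$, and $p$ can
follow $\sigma$ in the game $K$ from each node of $B\cap K$. As
$K\subseteq H$, Lemma~\ref{lemma:block} applies to the resulting plays. They
visit $X$, so $X\cap K$ is non-empty. Those that start in $X\cap K$ return to
$X\cap K$ without seeing a color below $d$. Thus $X\cap K$ is fatal in $K$,
which contradicts completeness.

So $K$ is contained in the output of every run, and by symmetry all complete
runs have output $K$. By Lemma~\ref{lemma:run}(2), each of them decides for
$p$ exactly the nodes of $W_p\setminus K$.
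\done

The first paragraph used only two facts about the sub-game $K$: it has no
fatal set, and each player's moves out of it end in the other player's
winning region. The output of \psolb is therefore the \emph{largest} sub-game
with these two properties. The second property cannot be dropped.

\begin{example}
Let player $1$ own nodes $u$, $v$, $w$ of colors $0$, $2$, $1$, with edges
$(u,v)$, $(v,u)$, $(v,v)$, $(v,w)$, and $(w,w)$. The sub-game $\{u,v\}$ has no
fatal set, but player $1$ wins by leaving it. The set $\{w\}$ is fatal in the
whole game, and its block contains all three nodes.
\end{example}

\subsection{Complete sub-classes for \psolb}

B\"uchi games have colors $0$ and $1$ only. In weak games, each strongly
connected component (SCC) has a single color. In deterministic games, each
node has a single successor. These classes are treated separately in
\cite[Theorems~7 and~8, Lemma~5]{HKP14}. One step of the classical algorithm
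for B\"uchi games (see e.g.\ \cite{CH12}) covers all three.

\begin{theorem}
Suppose that $G$ is deterministic, or that each SCC of $G$ has at most one
even and at most one odd color. Then \psolb outputs the empty game.
\end{theorem}

\beginproof
Suppose that the output $K$ is non-empty, and let $C$ be an SCC of $K$ that no
edge of $K$ leaves. Then $C$ is a sub-game, and sets that are fatal in $C$ are
fatal in $K$. We get a contradiction by finding such a set. Let $d$ be the
least color in $C$, let $X$ be the set of nodes of color $d$ in $C$, and put
$p=d\%2$ and $T=C\setminus\Attr_p[C,X]$.

If $T$ is empty, then $p$ can always force a return to $X$ in $C$, so $X$ is
fatal. This is the case if $G$ is deterministic, as $C$ is then a cycle.
Otherwise, all nodes of $T$ have the one remaining color of $C$, whose parity
is $1-p$. As $T$ is a $p$-trap in $C$, we have $T\subseteq\cpre^C_{1-p}(T)$,
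so $T$ is fatal.
\done

\subsection{Computational complexity}

The bounds stated for \psolb in \cite[Theorem~5]{HKP14} are
$O(|V|^2\cdot|E|)$ and $O(|V|^3)$. Robustness lets us choose the order of
removals, and a good choice gives a bound that implies both. The idea is akin
to the way in which Chatterjee and Henzinger \cite{CH12} maintain a fixed point
for a B\"uchi game under edge deletions. We use one external result: the least
model of a set of propositional definite Horn clauses can be computed in time
linear in their total length \cite{DG84}.

\begin{theorem}
The output of \psolb, and the nodes that it decides for each player, can be
computed in time $O(|V|\cdot|E|)$.
\end{theorem}

\beginproof
A \emph{$p$-phase} is a run that removes blocks of player $p$ until she has
none. By Lemma~\ref{lemma:run}(1), all its sub-games are $p$-traps of the game
in which it starts. A set of even color that is fatal in a $1$-trap is fatal
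in the surrounding game, as player $1$ gains no moves. So a $0$-phase followed
by a $1$-phase is a complete run. By Theorem~\ref{theorem:robustness}, it
suffices to compute the set that a $p$-phase removes from an arbitrary game $G$.

For each color $d$ of parity $p$ in $G$, let $C_d$ be the set of its nodes and
$n_d=|C_d|$. Consider the following monotone constraints on node sets, where
$0\leq k<n_d$:
\begin{align}
X_{d,0}&\supseteq C_d, \qquad
X_{d,k+1}\supseteq X_{d,k}\cap Z_{d,k},\label{equ:X}\\
Z_{d,k}&\supseteq V^{\geq d}\cap\cpre^V_p(A\cup X_{d,k}\cup Z_{d,k}),
\label{equ:Z}\\
A&\supseteq X_{d,n_d},\qquad A\supseteq\cpre^V_p(A).\label{equ:A}
\end{align}
There are $O(|V|)$ constraints, since $\sum_d n_d\leq|V|$. Take a propositional
variable for the membership of each node in each unknown set and in each union
in~(\ref{equ:Z}). Each constraint then becomes definite Horn clauses of total
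length $O(|E|)$. So we can find the least solution in time $O(|V|\cdot|E|)$.
We claim that its component $A$, which we call $A^*$, is the set that the
phase removes.

Let $R$ be the set removed up to some point of the phase, and
$H=V\setminus R$. Since $H$ is a $p$-trap, all node sets $Y$ satisfy
\begin{equation}\label{equ:trap}
H\cap\cpre^V_p(R\cup Y)=\cpre^H_p(Y\cap H).
\end{equation}
Fix $A=R$ and take the least solution of (\ref{equ:X}) and~(\ref{equ:Z}).
By~(\ref{equ:trap}) we have $Z_{d,k}\cap H=\MA_H(X_{d,k}\cap H)$, so the sets
$X_{d,k}\cap H$ form the sequence~(\ref{equ:test}). That sequence can shrink at
most $n_d$ times, and so $X_{d,n_d}\cap H$ is its limit.

If $R\subseteq A^*$, monotonicity and~(\ref{equ:A}) now put each fatal set of
player $p$ in $H$ into $A^*$. By (\ref{equ:A}) and~(\ref{equ:trap}), its block
lies in $A^*$ as well. Hence $R\subseteq A^*$ holds throughout the phase. At
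the end of the phase all the limits are empty, so $X_{d,n_d}\subseteq R$. Also
$\cpre^V_p(R)\subseteq R$, as $H$ is a $p$-trap. Thus $A=R$ yields a solution
of all constraints, and $A^*\subseteq R$.
\done

\section{Conclusions}\label{sec:conclusions}

We derived the robustness of \psolb directly from its soundness. The proof
covers arbitrary choices of fatal sets and the nodes decided for each player.
It also describes the output without reference to any execution: it is the
largest sub-game that has no fatal attractor and that neither player can leave
without losing.

Fatal attractors, the solver \psolb, its soundness, and the statement of its
robustness are due to Huth, Kuo, and Piterman. We refer to \cite{HKP14} for
their other solvers and their transformation of partial solvers, which we have
not considered here.

\end{document}
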